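\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Vs}{\mathcal{V}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[One plane wave determines the sound speed in a duct]{One plane wave determines the sound speed in a duct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a variable sound speed in a duct from the echo of a single plane wave. The duct is either closed at its far end or continues into a different homogeneous medium. We prove global uniqueness, in every dimension $n\geq2$, when the cross-section is convex and the cutoff frequencies are distinct. This covers every closed planar duct. Away from the walls the smooth speed is arbitrary: no smallness, analyticity, genericity or condition on the rays is required. The main step shows that the boundary control method needs only an invariant family of sources which contains the plane wave.
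\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

In the inspection of pipes and airways, a plane pulse is sent into a duct and its echo is recorded. Reflection seismology at normal incidence leads to the same model when the lateral variables are confined to a bounded region. The pressure satisfies
\begin{align}
\partial_t^2U=c^2(y,z)\,\Delta U\qquad\text{in } M=Y\times(-\infty,L),\label{Eq:Wave}
\end{align}
with the Neumann condition on the walls. Here $Y\subset\mathbb R^{n-1}$ is the cross-section, $0<L\leq\infty$, and $c=1$ in the inlet $z\leq0$.

For media that vary with $z$ alone, the inverse problem is classical \cite{Son-Gop}. We ask whether the echo of one plane wave still determines $c$ when it depends on all the variables. The data and the unknown are then both functions of $n$ variables. Earlier work on the recovery of such coefficients can be sorted by the kind of illumination.
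\begin{itemize}
\item[(i)] All sources are available. The speed is then determined by the boundary control method \cite{Bel-1987,Bel-1997,KKL}. For manifolds with cylindrical ends, see \cite{IKL}.
\item[(ii)] There is one specially prepared wave. The method of \cite{Buk-Kli} needs an initial state which is nondegenerate throughout the unknown region, together with a convexity condition \cite{Ima-Yam,Ste-Uhl}. In \cite{HLO}, infinitely many point sources are combined in one input.
\item[(iii)] One plane wave enters a medium at rest. Uniqueness is known when the lateral variation is restricted \cite{Sac-Sym,Rom}, and \cite{Rak-Sac} gives a result of this type for a point source. For a potential there is generic uniqueness \cite{Ste}, and uniqueness from two opposite waves or under a symmetry \cite{Rak-Sal}. For the speed, the results of \cite{MPS,ORS} concern media close to a homogeneous one, or decide whether the medium is homogeneous. In waveguides, small defects are recovered from one incident mode in the Born approximation \cite{BNSV}, and one or two entries of the scattering matrix determine certain obstacles \cite{Chr-Tay}.
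\end{itemize}

Our problem is of the third kind, where uniqueness for a general speed is a long-standing question; see \cite{ELLPT} for a recent statement of its status. We answer it for the ducts described in Assumptions \ref{As:Medium} and \ref{As:Cutoff}. The result has the following features.
\begin{itemize}
\item[(a)] It is global and has no exceptional media. The speed may be far from constant and may create caustics and trapped rays (Main Theorem \ref{Th:Time}).
\item[(b)] Only the reflected field is used, on an arbitrarily small patch. The pulse is arbitrary, and it can be replaced by time-harmonic waves in any interval of frequencies (Main Theorem \ref{Th:Freq}).
\item[(c)] The echo reveals the response to those modes which are coupled to the plane wave, and these may be few. We show that any invariant family of sources containing the plane wave already determines the speed (Main Theorem \ref{Th:Inv}).
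\end{itemize}

Several known ideas enter the proof. The resolvent of a cylindrical end continues around the cutoff frequencies \cite{Mel}, and continuation in the frequency has been used in inverse problems for waveguides before \cite{Chr-Tay,IKL}. Pairing controlled waves with the constant function goes back to \cite{Son-Gop,Bel-1987}; see also \cite{Oks}. Reading off the geometrical spreading from a wave cut at a wavefront is a form of Belishev's amplitude formula \cite{Bel-1997}. Carleman estimates for an elliptic equation coupled to transport equations are used, for instance, in \cite{Biq}.

Section \ref{Sec:Control} collects the tools. The results are stated in Section \ref{Sec:Inverse} and proved in Section \ref{Sec:Proof}.

\section{Background on Rays and Control Theory}\label{Sec:Control}

We write $x=(y,z)$ and $M_-=Y\times(-\infty,0)$. The following conditions are in force throughout.

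\begin{assumption}[Medium]\label{As:Medium}
The set $Y\subset\mathbb R^{n-1}$, $n\geq2$, is bounded, open and convex. The speed $c\in C^\infty(\overline M)$ is positive, and
\begin{itemize}
\item[(i)] $c=1$ for $z\leq0$;
\item[(ii)] $\nabla_yc=0$ for $y$ outside a compact set $Y_0\subset Y$;
\item[(iii)] if $L<\infty$, then $\partial_zc=0$ for $z$ near $L$; if $L=\infty$, then $c$ equals a constant $c_+$ for large $z$.
\end{itemize}
\end{assumption}

Thus any smooth inhomogeneity away from the walls is allowed, in a background which may be stratified and unknown.

Let $\Hs=L^2(M,c^{-2}dx)$. Let $A=-c^2\Delta$ be the nonnegative self-adjoint operator in $\Hs$ given by the form $\int_M|\nabla u|^2dx$ on $H^1(M)$. We regard $\Hs_-=L^2(M_-)$ as a subspace of $\Hs$, and $P$ denotes restriction to $M_-$. The wave with Cauchy data $(f_0,f_1)$ is $C(t)f_0+S(t)f_1$, where
\begin{align*}
C(t)=\cos(t\sqrt A),\qquad S(t)=\frac{\sin(t\sqrt A)}{\sqrt A}.
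\end{align*}
Objects associated with a second speed $\tilde c$ on $M$ carry a tilde.

Let $\dist$ be the path distance in $\overline M$ for the metric $c^{-2}dx^2$. The travel time is $d(x)=\dist(x,\{z=0\})$ for $z\geq0$, and $d(x)=z$ for $z\leq0$. For $y\in Y$, the \emph{ray} $r\mapsto X(r,y)$ is the geodesic equal to $(y,r)$ for $r\leq0$, continued as long as it stays in $M$. Set
\begin{align*}
\tau(y)=\sup\{r: d(X(r,y))=r\},\qquad D=\{(r,y): y\in Y,\ r<\tau(y)\}.
\end{align*}

\begin{lemma}\label{Le:Rays}
Every $x\in M$ has the form $X(d(x),y)$. Moreover, $\tau>0$, the set $D$ is open, and $X$ is a diffeomorphism of $D$ onto a dense open subset of $M$.
\end{lemma}

\begin{proof}
Let $K\subset M$ be compact. Choose a compact convex set $Y'$ with $Y_0\subset Y'\subset Y$ and $K\subset Y'\times\mathbb R$. If $L<\infty$, choose also $L'\in(0,L)$ such that $z\leq L'$ on $K$ and $\partial_zc=0$ for $z\geq L'$. Otherwise put $L'=\infty$. The nearest point projection onto $\{y\in Y',\,z\leq L'\}$ is $1$-Lipschitz and preserves the value of $c$, so it does not increase the length of paths. Hence each point of $K\cap\{z\geq0\}$ is joined to $\{z=0\}$ by a shortest path lying in a fixed compact subset of $M$. Such a path is a ray. This proves the first claim and the density of $X(D)$.

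The rest is the usual argument for the cut locus. Let $r_0\leq0$ or $r_0<\tau(y_0)$. A ray which minimizes beyond $r_0$ has no focal point at $r_0$, and it is the only minimizing ray to $x_0=X(r_0,y_0)$. Both facts are also clear for $r_0\leq0$. Thus $X$ is a local diffeomorphism at $(r_0,y_0)$. If $x\to x_0$, the minimizing rays to $x$ chosen above converge to that of $x_0$, by compactness and uniqueness. Therefore $d(X(r,y))=r$ near $(r_0,y_0)$, and the remaining claims follow.
\end{proof}

The \emph{spreading} $\Theta>0$ is defined on $D$ by $c^{-2}dx=\Theta(r,y)\,dr\,dy$. It equals $1$ for $r\leq0$. By the Gauss lemma, in these coordinates
\begin{align}
c^2\Delta=\Theta^{-1}\partial_r\,\Theta\,\partial_r+B,\label{Eq:Normal}
\end{align}
where $B$ differentiates only in $y$ and $B1=0$.

Waves propagate with speed at most one for the distance $\dist$, by the energy inequality. The converse statement is Tataru's theorem \cite{Tat}; see also \cite{KKL}. Its version for $L^2$ solutions follows by mollifying in time.

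\begin{theorem}[Unique continuation]\label{Th:Tataru}
Let $u\in L^2_{\rm loc}((-r,r)\times M)$ solve \eqref{Eq:Wave} and vanish on $(-r,r)\times M_-$. Then $u=0$ near every point $(t,x)$ such that $x$ is joined to $M_-$ by a path in $M$ of length less than $r-|t|$.
\end{theorem}

\begin{lemma}[Approximate controllability]\label{Le:Control}
For $r>0$, the closed span of $\{C(t)f: 0\leq t\leq r,\ f\in\Hs_-\}$ is $L^2(\{d<r\})$.
\end{lemma}

\begin{proof}
The level sets of $d$ have measure zero, because $|\nabla d|=1/c$ almost everywhere. So the span lies in $L^2(\{d<r\})$ by finite speed of propagation. If $w$ is orthogonal to it, then $C(t)w=0$ on $M_-$ for $|t|\leq r$. Theorem \ref{Th:Tataru} and Lemma \ref{Le:Rays} give $w=0$ on $\{d<r\}$.
\end{proof}

We need two more standard facts. The first is the analytic Fredholm theorem \cite[Appendix C]{Dya-Zwo}: a holomorphic family of Fredholm operators on a disc, invertible at one point, has a meromorphic inverse. The second is the Carleman estimate for the Laplacian \cite{LeR-Leb}. If $\psi_0$ is smooth, $\nabla\psi_0(x_0)\neq0$ and $\phi=e^{\mu\psi_0}$ with $\mu$ large, then
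\begin{align}
s^3\|e^{s\phi}v\|^2_{L^2}+s\|e^{s\phi}\nabla v\|^2_{L^2}\lesssim\|e^{s\phi}\Delta v\|^2_{L^2}\label{Eq:Carleman}
\end{align}
for all large $s$ and all smooth $v$ supported in a fixed small ball around $x_0$.

\section{Inverse Problem and Uniqueness Results}\label{Sec:Inverse}

Fix a pulse $F\in C_c^\infty(0,\infty)$, $F\not\equiv0$. The forward problem is
\begin{subequations}\label{Eq:Forward}
\begin{align}
&\partial_t^2U-c^2\Delta U=0&&\text{in }(0,\infty)\times M,\\
&\partial_\nu U=0&&\text{on }(0,\infty)\times\partial M,\\
&U=F(-z),\quad\partial_tU=F'(-z)&&\text{on }\{t=0\}\times M.
\end{align}
\end{subequations}
The initial data are those of the plane wave $F(t-z)$, and they vanish where $c$ is unknown. The receivers occupy a nonempty relatively open set $\Gamma\subset Y\times\{z_0\}$, where $z_0<0$.

\begin{problem}[Inverse Problem]
Show that if $U=\tilde U$ on $(0,\infty)\times\Gamma$, then $c=\tilde c$.
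\end{problem}

Let $e_0,e_1,\dots$ be a real orthonormal basis of Neumann eigenfunctions of $Y$, with $-\Delta_ye_j=\kappa_j^2e_j$ and $0=\kappa_0<\kappa_1\leq\kappa_2\leq\cdots$. The $\kappa_j$ are the cutoff frequencies of the inlet, and $e_0$ is constant.

\begin{assumption}[Distinct cutoffs]\label{As:Cutoff}
The numbers $\kappa_j$ are distinct. If $L=\infty$, then also $c_+\kappa_l\neq\kappa_j$ for all $j,l\geq1$.
\end{assumption}

For a closed duct this is a condition on $Y$ alone, and it always holds when $n=2$.

We now express the data in terms of modes. For $\im k>0$, let $\beta_j(k)=(k^2-\kappa_j^2)^{1/2}$ with $\im\beta_j>0$. Let $g_m(k)\in H^1(M)$ be the weak Neumann solution of
\begin{align*}
(-\Delta-k^2c^{-2})g_m=e_m(y)\,\delta(z).
\end{align*}
It is holomorphic in $k$, and in the inlet it has the form
\begin{align*}
g_m=\sum_{j\geq0}G_{jm}(k)\,e^{-i\beta_jz}e_j(y).
\end{align*}
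Take $f=a(z)e_m(y)\in\Hs_-$, and let $v\in H^2(-\infty,0)$ solve $-v''-\beta_m^2v=a$ with $v(0)=0$. The extension of $v$ by zero satisfies the same equation with the extra source $v'(0)\delta(z)$, and $-v'(0)=\int_{-\infty}^0e^{-i\beta_ms}a(s)\,ds$. Therefore
\begin{align}
P(A-k^2)^{-1}f=v\,e_m+\Big(\int_{-\infty}^0e^{-i\beta_ms}a(s)\,ds\Big)\sum_{j\geq0}G_{jm}\,e^{-i\beta_jz}e_j.\label{Eq:Modes}
\end{align}
The speed enters the right-hand side only through the coefficients $G_{jm}$.

\begin{main}\label{Th:Time}
Let $c$ and $\tilde c$ satisfy Assumptions \ref{As:Medium} and \ref{As:Cutoff}. If the solutions of \eqref{Eq:Forward} satisfy $U=\tilde U$ on $(0,\infty)\times\Gamma$, then $c=\tilde c$ in $M$.
\end{main}

For the time-harmonic incident wave $e^{ikz}e_0$, the reflected field in $M_-$ is
\begin{align*}
u^{s}(k)=-2ik\,g_0(k)-e^{-ikz}e_0.
\end{align*}
For real $k$ it is defined as the limit from $\im k>0$. We shall see that, away from the cutoff frequencies of the two ends, this limit exists except at isolated values of $k$.

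\begin{main}\label{Th:Freq}
Let $c$ and $\tilde c$ satisfy Assumptions \ref{As:Medium} and \ref{As:Cutoff}. If $u^s(k)=\tilde u^s(k)$ on $\Gamma$ for almost every $k$ in a nonempty open interval of $(0,\infty)$, then $c=\tilde c$ in $M$.
\end{main}

Both results rest on the next one, which does not need Assumption \ref{As:Cutoff}.

\begin{main}\label{Th:Inv}
Let $c$ and $\tilde c$ satisfy Assumption \ref{As:Medium}. Let $V\subset L^2(Y)$ be a closed subspace containing the constants, and put $\Vs=L^2((-\infty,0);V)\subset\Hs_-$. If
\begin{align}
P(A-k^2)^{-1}f=P(\tilde A-k^2)^{-1}f\in\Vs\qquad\text{for all }f\in\Vs,\ \im k>0,\label{Eq:Invariant}
\end{align}
then $c=\tilde c$ in $M$.
\end{main}

\begin{remark}
For $V=L^2(Y)$, Main Theorem \ref{Th:Inv} is the known uniqueness result with full data. Smaller spaces occur naturally. In a stratified medium the plane wave is coupled to no other mode, and in a mirror symmetric medium it is coupled only to even modes. The theorem makes it unnecessary to classify the media in which modes decouple.
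\end{remark}

\begin{remark}
The proof uses analytic continuation in the frequency. It therefore needs the whole echo, and it gives no stability estimate. It does not cover general media when the cutoffs are multiple, nor an open duct with the same speed at both ends, nor the problem in free space.
\end{remark}

We close this section with some ducts to which the results apply.

\begin{example}
Let $n=2$ and $Y=(0,a)$, so that $\kappa_j=\pi j/a$. Assumption \ref{As:Cutoff} holds for every closed duct, and for an open duct whenever $c_+$ is irrational. For $n\geq3$, the cutoffs of the box $Y=\prod(0,a_l)$ are distinct if the numbers $a_l^{-2}$ are linearly independent over $\mathbb Q$. In every case only countably many values of $c_+$ are excluded.
\end{example}

\begin{example}
A circular pipe has multiple cutoffs, but those of its radial modes are distinct. If $c$ and $\tilde c$ are both axisymmetric, Lemma \ref{Le:Threshold} below can be carried out among axisymmetric functions. It yields \eqref{Eq:Invariant} for a space $V$ spanned by radial modes. Hence Main Theorems \ref{Th:Time} and \ref{Th:Freq} also hold for axisymmetric speeds in a closed circular pipe.
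\end{example}

\section{Proof of the Uniqueness Results}\label{Sec:Proof}

We first reduce Main Theorems \ref{Th:Time} and \ref{Th:Freq} to Main Theorem \ref{Th:Inv}. Let
\begin{align*}
\Sigma=\{m\geq0: G_{jm}\equiv\tilde G_{jm}\text{ for all }j\geq0\}
\end{align*}
be the set of modes to which the two media respond in the same way.

\begin{proof}[Proof of Main Theorem \ref{Th:Time}]
For $\im k>0$ we have
\begin{align*}
\int_0^\infty e^{ikt}U(t)\,dt=(A-k^2)^{-1}\big(F'(-z)-ikF(-z)\big).
\end{align*}
By \eqref{Eq:Modes}, the transform of $U-\tilde U$ in $M_-$ is
\begin{align}
-2ik\,|Y|^{1/2}\hat F(k)\sum_{j\geq0}(G_{j0}-\tilde G_{j0})\,e^{-i\beta_jz}e_j,\qquad\hat F(k)=\int_0^\infty e^{ikt}F(t)\,dt.\label{Eq:Data}
\end{align}
This function solves the homogeneous Helmholtz equation in $M_-$, so it is real analytic there. It vanishes on $\Gamma$, and hence on $Y\times\{z_0\}$. The zeros of $\hat F$ are isolated, so $G_{j0}\equiv\tilde G_{j0}$ for every $j$. That is, $0\in\Sigma$.

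Lemma \ref{Le:Threshold} below now gives $G_{jm}\equiv\tilde G_{jm}\equiv0$ for $m\in\Sigma$ and $j\notin\Sigma$. Let $V$ be the closed span of $\{e_m:m\in\Sigma\}$. Formula \eqref{Eq:Modes} gives \eqref{Eq:Invariant} for $f=a(z)e_m$ with $m\in\Sigma$, and these functions span a dense subspace of $\Vs$. Main Theorem \ref{Th:Inv} completes the proof.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Th:Freq}]
Shrink the interval so that it contains no cutoff frequency of either end, for either speed. As noted after the proof of Lemma \ref{Le:Threshold}, the traces of $g_0$ and $\tilde g_0$ on $\{z=0\}$ continue meromorphically across it. Away from the poles, $u^s-\tilde u^s$ is $-2ik$ times the series in \eqref{Eq:Data}. Analyticity in $y$ gives $G_{j0}(k)=\tilde G_{j0}(k)$ for almost every $k$ in the interval, and then for all $k$. Thus $0\in\Sigma$, and we conclude as before.
\end{proof}

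The proof of Main Theorem \ref{Th:Inv} starts from the following identity. It holds for all waves sent from the inlet, although \eqref{Eq:Invariant} concerns only those with data in $\Vs$.

\begin{lemma}\label{Le:Identity}
Assume the hypotheses of Main Theorem \ref{Th:Inv}. Let $u$ and $\tilde u$ be the waves in the two media with the same Cauchy data $f_0,f_1\in\Hs_-$. Then
\begin{align}
\int_Mu(t)\,\chi(d)\,c^{-2}dx=\int_M\tilde u(t)\,\chi(\tilde d)\,\tilde c^{-2}dx\label{Eq:Identity}
\end{align}
for all $t$ and all bounded Borel functions $\chi$ with compact support in $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\Vs'=L^2((-\infty,0);V^\perp)$, so that $\Hs_-=\Vs\oplus\Vs'$. Let $f\in\Vs$ and $h\in\Hs_-$. By \eqref{Eq:Invariant}, the spectral measures of $A$ and $\tilde A$ for the pair $(f,h)$ have the same Stieltjes transform, and this transform is zero if $h\in\Vs'$. Hence
\begin{align}
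P\varphi(A)f=P\varphi(\tilde A)f\in\Vs,\qquad f\in\Vs,\label{Eq:Borel}
\end{align}
for every bounded Borel function $\varphi$ on $[0,\infty)$. Taking adjoints, $P\varphi(A)$ and $P\varphi(\tilde A)$ also preserve $\Vs'$.

Let $\Ns$ and $\Ns'$ be the closed spans of the vectors $\varphi(A)f$ with $f\in\Vs$ and $f\in\Vs'$, respectively. We have
\begin{align*}
\la\varphi_1(A)f,\varphi_2(A)h\ra=\la P(\overline{\varphi_2}\varphi_1)(A)f,h\ra,\qquad f,h\in\Hs_-.
\end{align*}
Together with \eqref{Eq:Borel}, this shows that $\Ns\perp\Ns'$ and $\tilde\Ns\perp\tilde\Ns'$. It also shows that
\begin{align*}
J\varphi(A)f=\varphi(\tilde A)f,\qquad f\in\Vs,
\end{align*}
defines a unitary map $J:\Ns\to\tilde\Ns$.

Fix $r>0$. Let $\Ns_r\subset\Ns$ and $\Ns_r'\subset\Ns'$ be the closed spans of $C(t)f$, $0\leq t\leq r$, with $f\in\Vs$ and $f\in\Vs'$, respectively. Then $J\Ns_r=\tilde\Ns_r$, and Lemma \ref{Le:Control} gives
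\begin{align}
L^2(\{d<r\})=\Ns_r\oplus\Ns_r'.\label{Eq:Split}
\end{align}
Let $w_r$ be the indicator function of the bounded set $\{0<d<r\}$. We claim that
\begin{align}
w_r\in\Ns_r\qquad\text{and}\qquad Jw_r=\tilde w_r.\label{Eq:Claim}
\end{align}

Take $f\in\Hs_-$ with bounded support. Such functions are dense in both $\Vs$ and $\Vs'$. For $0\leq t\leq r$, the waves $C(t)f$ are supported in a fixed bounded set. Choose a smooth function $\zeta(z)$ in the domain of $A$, equal to $1$ near that set. Then $\la C(t)f,\zeta\ra$ has second derivative $-\la C(t)f,A\zeta\ra=0$, and its first derivative vanishes at $t=0$. Thus $\int_MC(t)f\,c^{-2}dx=\int_{M_-}f\,dx$. Since $C(t)f$ is supported in $\{d\leq r\}$, we obtain
\begin{align}
\la C(t)f,w_r\ra=\int_{M_-}\big(f-PC(t)f\big)\,dx,\qquad0\leq t\leq r.\label{Eq:Mass}
\end{align}
If $f\in\Vs'$, the integrand belongs to $\Vs'$. It has mean zero on almost every cross-section, because $V$ contains the constants. So $w_r\perp\Ns_r'$, and $w_r\in\Ns_r$ by \eqref{Eq:Split}. In the same way $\tilde w_r\in\tilde\Ns_r$. If $f\in\Vs$, the right-hand side of \eqref{Eq:Mass} is the same for both media, by \eqref{Eq:Borel}. So $Jw_r-\tilde w_r$ lies in $\tilde\Ns_r$ and is orthogonal to it. This proves \eqref{Eq:Claim}.

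Finally, write an arbitrary $h\in\Hs_-$ as $f+f'$ with $f\in\Vs$ and $f'\in\Vs'$. By \eqref{Eq:Claim},
\begin{align*}
\la\varphi(A)h,w_r\ra=\la\varphi(A)f,w_r\ra=\la\varphi(\tilde A)f,\tilde w_r\ra=\la\varphi(\tilde A)h,\tilde w_r\ra.
\end{align*}
Apply this to $C(t)f_0$ and $S(t)f_1$. The image of the measure $u(t)c^{-2}dx$ under $d$ and the image of $\tilde u(t)\tilde c^{-2}dx$ under $\tilde d$ then agree on every interval $(0,r)$. So they agree on bounded Borel subsets of $(0,\infty)$, which is \eqref{Eq:Identity}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Th:Inv}]
We compare the spreading, then the rays, and then the cut times.

\emph{Step 1: $\Theta=\tilde\Theta$ on $D\cap\tilde D$.}
Let $(r_0,y_0)\in D$ with $r_0>0$. Take $0<\delta<r_0$ so small that $\{r\leq r_0,\ |y-y_0|\leq\delta\}\subset D$. Let $b\geq0$ be smooth, with integral one and with compact support in $\{-\delta<r<0,\ |y-y_0|<\delta\}$. For $0\leq t\leq r_0$ and $\lambda\geq1$, define $v_\lambda(t)\in C_c^\infty(X(D))$ in the coordinates $(r,y)$ by
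\begin{align*}
v_\lambda(t)=e^{i\lambda(r-t)}\,b(r-t,y)\,\Theta^{-1/2}(r,y).
\end{align*}
By \eqref{Eq:Normal}, the operator $\Theta^{1/2}c^2\Delta\,\Theta^{-1/2}-\partial_r^2$ contains no derivative in $r$. Hence $(\partial_t^2+A)v_\lambda=e^{-i\lambda t}R_\lambda(t)$, where $R_\lambda$ is bounded in $C^1([0,r_0];\Hs)$ uniformly in $\lambda$. Let $u_\lambda$ be the exact wave with the Cauchy data of $v_\lambda$ at $t=0$. One integration by parts gives
\begin{align*}
v_\lambda(r_0)-u_\lambda(r_0)=\int_0^{r_0}e^{-i\lambda t}S(r_0-t)R_\lambda(t)\,dt=O(\lambda^{-1})\quad\text{in }\Hs.
\end{align*}
Let $\chi_\lambda(r)=e^{-i\lambda(r-r_0)}$ for $r_0-\delta<r<r_0$, and $\chi_\lambda=0$ elsewhere. Then
\begin{align}
\lim_{\lambda\to\infty}\int_Mu_\lambda(r_0)\,\chi_\lambda(d)\,c^{-2}dx=\iint b(r-r_0,y)\,\Theta^{1/2}(r,y)\,dr\,dy>0.\label{Eq:Amplitude}
\end{align}
The Cauchy data of $u_\lambda$ are supported in $M_-$ and do not depend on the speed. Let $\tilde u_\lambda$ be the wave in the second medium with these data. If $(r_0,y_0)$ also lies in $\tilde D$ and $\delta$ is small, then \eqref{Eq:Amplitude} holds for both media. Lemma \ref{Le:Identity} says that the two limits are equal. Letting $\delta\to0$ gives $\Theta(r_0,y_0)=\tilde\Theta(r_0,y_0)$.

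\emph{Step 2: $X=\tilde X$ on $D\cap\tilde D$.}
Write $X^{-1}=(d,\eta)$ and $\theta=\partial_r\log\Theta$. From \eqref{Eq:Normal}, the eikonal equation $|\nabla d|=1/c$ and the Gauss lemma, we get on $X(D)$
\begin{align}
\Delta d=|\nabla d|^2\,\theta(d,\eta),\qquad\nabla d\cdot\nabla\eta=0.\label{Eq:System}
\end{align}
All derivatives here are Euclidean, and the speed no longer appears. By Step 1, $(\tilde d,\tilde\eta)$ solves the same system wherever it takes values in $D\cap\tilde D$.

Fix $(r_1,y_1)\in D\cap\tilde D$ with $r_1>0$. Choose $\delta>0$ such that $\{r\leq r_1,\ |y-y_1|\leq\delta\}\subset D\cap\tilde D$. Put $\psi(r,y)=r+2r_1\delta^{-2}|y-y_1|^2$ and
\begin{align*}
E=\supp(X-\tilde X)\cap\{\psi\leq r_1,\ |y-y_1|\leq\delta\}.
\end{align*}
Since $X=\tilde X$ for $r\leq0$, the set $E$ is compact and lies in $\{|y-y_1|<\delta\}$. Suppose it is not empty, and let $p$ minimize $\psi$ on $E$. Near $p$ we have $X=\tilde X$ on $\{\psi<\psi(p)\}$. In particular $X(p)=\tilde X(p)=:x_0$.

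Near $x_0$, both inverse maps are defined and take values in a ball contained in $D\cap\tilde D$. The differences $\rho=d-\tilde d$ and $\xi=\eta-\tilde\eta$ vanish where $\psi\circ X^{-1}<\psi(p)$. Subtracting the two copies of \eqref{Eq:System}, and using $\nabla d\cdot\nabla\xi=-\nabla\rho\cdot\nabla\tilde\eta$, we find
\begin{align*}
|\Delta\rho|+|\nabla d\cdot\nabla\xi|\lesssim|\rho|+|\nabla\rho|+|\xi|.
\end{align*}
Moreover, $\nabla d\cdot\nabla(\psi\circ X^{-1})=|\nabla d|^2\neq0$. By Lemma \ref{Le:UCP} below, $\rho$ and $\xi$ vanish near $x_0$. This contradicts $p\in\supp(X-\tilde X)$. Hence $E$ is empty, and $X(r_1,y_1)=\tilde X(r_1,y_1)$.

\emph{Step 3: $D=\tilde D$.}
Suppose that $\tilde\tau(y_0)<r_0<\tau(y_0)$, and let $x_0=(y_0,0)$. For each small $\delta$, formula \eqref{Eq:Amplitude} holds in the first medium. By Lemma \ref{Le:Identity}, the support of $\tilde u_\lambda(r_0)$ meets $\{\tilde d>r_0-\delta\}$ for large $\lambda$. By finite speed of propagation, this support lies within distance $r_0+2\delta$ of $x_0$ in the second medium. Letting $\delta\to0$, we find $x\in\overline M$ with
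\begin{align*}
\widetilde{\dist}(x_0,x)\leq r_0\leq\tilde d(x).
\end{align*}
Let $\gamma$ be a unit speed shortest path from $x_0$ to $x$ in the second medium. The function $\tilde d$ is $1$-Lipschitz for $\widetilde{\dist}$ and vanishes at $x_0$. So $\gamma$ has length $r_0$, and $\tilde d(\gamma(s))=s$ for $0\leq s\leq r_0$. Until it first meets $\partial M$, the path $\gamma$ is therefore the ray $\tilde X(\cdot,y_0)$.

By Step 2, this ray coincides with $X(s,y_0)$ for $s<\tilde\tau(y_0)$, and $X(s,y_0)$ stays in $M$ for $s\leq r_0$. Thus $\gamma$ remains in $M$ up to some time $s>\tilde\tau(y_0)$. Then $\tilde d(\tilde X(s,y_0))=s$, contrary to the definition of $\tilde\tau$. Hence $\tau\leq\tilde\tau$, and the reverse inequality follows by exchanging the media.

We conclude that $X=\tilde X$ on $D=\tilde D$. Since $c\circ X=|\partial_rX|$ and $\tilde c\circ\tilde X=|\partial_r\tilde X|$, the speeds agree on $X(D)$. This set is dense in $M$ by Lemma \ref{Le:Rays}.
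\end{proof}

It remains to prove the two lemmas quoted above. The first is the only place where Assumption \ref{As:Cutoff} is used.

\begin{lemma}\label{Le:Threshold}
Let Assumption \ref{As:Cutoff} hold for both speeds. If $m\in\Sigma$, $j\notin\Sigma$ and $j\geq1$, then $G_{jm}\equiv\tilde G_{jm}\equiv0$.
\end{lemma}

\begin{proof}
Let $M_0=Y\times(0,\ell)$, where $\ell=L$ if $L<\infty$. If $L=\infty$, take $\ell$ so large that both speeds are constant for $z\geq\ell$. For $u\in H^1(M_0)$, write $u_l(z)=\int_Yu\,e_l\,dy$. The one-dimensional trace inequality in each mode gives
\begin{align}
\sum_l(1+\kappa_l)\big(|u_l(0)|^2+|u_l(\ell)|^2\big)\lesssim\|u\|^2_{H^1(M_0)}.\label{Eq:Trace}
\end{align}
Consider the form
\begin{align*}
q_k(u,v)={}&\int_{M_0}\big(\nabla u\cdot\nabla\bar v-k^2c^{-2}u\bar v\big)\,dx\\
&-i\sum_{l\neq j}\beta_l(k)\,u_l(0)\overline{v_l(0)}-i\sum_l\beta_l(k/c_+)\,u_l(\ell)\overline{v_l(\ell)},
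\end{align*}
where the last sum is omitted if $L<\infty$. This form imposes the outgoing condition in every mode except the $j$th mode of the inlet.

By Assumption \ref{As:Cutoff}, there is a disc $O\subset\{\re k>0\}$ centred at $\kappa_j$ on which all the square roots in $q_k$ and $\tilde q_k$ continue holomorphically from $O_+=O\cap\{\im k>0\}$. By \eqref{Eq:Trace}, $q_k$ defines a holomorphic family of bounded operators on $H^1(M_0)$. For all but finitely many $l$, the square roots have positive imaginary part throughout $O$. So each operator is the sum of a coercive and a compact one, and is Fredholm of index zero.

For $k\in O_+$ we have $\im k^2>0$, and all the square roots have positive real part. Then $\im q_k(u,u)<0$ for $u\neq0$, so the operator is invertible. By the analytic Fredholm theorem, for every index $p$ the solution $h_p$ of
\begin{align*}
q_k(h_p,v)=\overline{v_p(0)},\qquad v\in H^1(M_0),
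\end{align*}
is meromorphic in the whole disc $O$. So are the coefficients $K_{lp}=(h_p)_l(0)$.

For $k\in O_+$, the restriction of $g_p$ to $M_0$ satisfies $q_k(g_p,v)=\overline{v_p(0)}+i\beta_jG_{jp}\overline{v_j(0)}$. Therefore
\begin{align}
G_{lp}=K_{lp}+i\beta_j\,G_{jp}K_{lj}\qquad\text{in }O_+,\label{Eq:RankOne}
\end{align}
and likewise for $\tilde c$. Taking $l=p=j$ gives $(1+i\beta_jG_{jj})(1-i\beta_jK_{jj})=1$. Taking $p=j$ then gives
\begin{align*}
G_{lj}=\frac{K_{lj}}{1-i\beta_jK_{jj}}.
\end{align*}
Since $j\notin\Sigma$, there must be an index $l$ with $K_{lj}\not\equiv\tilde K_{lj}$.

Now take $p=m$ in \eqref{Eq:RankOne} and subtract the identities for the two speeds. As $m\in\Sigma$,
\begin{align*}
\omega:=i\beta_jG_{jm}=-\frac{K_{lm}-\tilde K_{lm}}{K_{lj}-\tilde K_{lj}}.
\end{align*}
Thus $\omega$ extends meromorphically to $O$, and so does $G_{jm}=K_{jm}+\omega K_{jj}$. If $G_{jm}\not\equiv0$, then $\beta_j=\omega/(iG_{jm})$ is meromorphic in $O$. This is impossible, because its square $k^2-\kappa_j^2$ has a simple zero at $\kappa_j$. Hence $\tilde G_{jm}\equiv G_{jm}\equiv0$.
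\end{proof}

If the term $l=j$ is kept in $q_k$, the same Fredholm argument applies near any $k>0$ which is not a cutoff frequency of either end. It shows that $g_0|_{M_0}$ continues meromorphically across such a point, as required for Main Theorem \ref{Th:Freq}.

\begin{lemma}\label{Le:UCP}
Near $x_0\in\mathbb R^n$, let $\psi$ be a smooth real function and $Z$ a smooth real vector field with $Z\psi(x_0)\neq0$. Let $\rho$ and $\xi$ be smooth, with $\rho$ scalar and $\xi$ vector valued, and suppose that
\begin{align*}
|\Delta\rho|+|Z\xi|\lesssim|\rho|+|\nabla\rho|+|\xi|.
\end{align*}
If $\rho$ and $\xi$ vanish on $\{\psi<\psi(x_0)\}$, then they vanish near $x_0$.
\end{lemma}

\begin{proof}
Let $\psi_0=\psi(x_0)-\psi-|x-x_0|^2$ and $\phi=e^{\mu\psi_0}$ with $\mu$ large. Choose a ball around $x_0$ on which \eqref{Eq:Carleman} holds and $Z\phi$ is bounded away from zero. For $v$ supported in this ball, integrating $Z(e^{2s\phi}|v|^2)$ by parts gives
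\begin{align}
s^2\|e^{s\phi}v\|^2_{L^2}\lesssim\|e^{s\phi}Zv\|^2_{L^2}\label{Eq:Transport}
\end{align}
for large $s$.

Let $\zeta$ be a cutoff function supported in the ball and equal to $1$ near $x_0$. Apply \eqref{Eq:Carleman} to $\zeta\rho$ and \eqref{Eq:Transport} to $\zeta\xi$, and add the results. For large $s$, the differential inequality lets us absorb every term on the right except those containing derivatives of $\zeta$. On the support of $(\rho,\xi)$ we have $\psi_0\leq-|x-x_0|^2$. So the remaining terms are supported where $\phi\leq1-\varepsilon$, for some $\varepsilon>0$. We obtain
\begin{align*}
\|e^{s\phi}\zeta\rho\|_{L^2}+\|e^{s\phi}\zeta\xi\|_{L^2}\lesssim e^{s(1-\varepsilon)}.
\end{align*}
Letting $s\to\infty$ shows that $\zeta\rho$ and $\zeta\xi$ vanish on $\{\phi>1-\varepsilon\}$, which is a neighbourhood of $x_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel-1987} M. I. Belishev, An approach to multidimensional inverse problems for the wave equation, \emph{Dokl. Akad. Nauk SSSR} \textbf{297} (1987), 524--527.

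\bibitem{Bel-1997} M. I. Belishev, Boundary control in reconstruction of manifolds and metrics (the BC method), \emph{Inverse Problems} \textbf{13} (1997), R1--R45.

\bibitem{Biq} O. Biquard, Continuation unique \`a partir de l'infini conforme pour les m\'etriques d'Einstein, \emph{Math. Res. Lett.} \textbf{15} (2008), 1091--1099.

\bibitem{BNSV} \'E. Bonnetier, A. Niclas, L. Seppecher and G. Vial, Small defects reconstruction in waveguides from multifrequency one-side scattering data, \emph{Inverse Probl. Imaging} \textbf{16} (2022), 417--450.

\bibitem{Buk-Kli} A. L. Bukhgeim and M. V. Klibanov, Global uniqueness of a class of multidimensional inverse problems, \emph{Soviet Math. Dokl.} \textbf{24} (1981), 244--247.

\bibitem{Chr-Tay} T. J. Christiansen and M. Taylor, Inverse problems for obstacles in a waveguide, \emph{Comm. Partial Differential Equations} \textbf{35} (2010), 328--352.

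\bibitem{Dya-Zwo} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, American Mathematical Society, 2019.

\bibitem{ELLPT} K. El Maddah, M. Lassas, T. Liimatainen, V. Pohjola and T. Tyni, Reconstruction for an inverse scattering problem with a Kerr type nonlinearity, arXiv:2606.13337.

\bibitem{HLO} T. Helin, M. Lassas and L. Oksanen, An inverse problem for the wave equation with one measurement and the pseudorandom source, \emph{Anal. PDE} \textbf{5} (2012), 887--912.

\bibitem{Ima-Yam} O. Yu. Imanuvilov and M. Yamamoto, Determination of a coefficient in an acoustic equation with a single measurement, \emph{Inverse Problems} \textbf{19} (2003), 157--171.

\bibitem{IKL} H. Isozaki, Y. Kurylev and M. Lassas, Forward and inverse scattering on manifolds with asymptotically cylindrical ends, \emph{J. Funct. Anal.} \textbf{258} (2010), 2060--2118.

\bibitem{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, 2001.

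\bibitem{LeR-Leb} J. Le Rousseau and G. Lebeau, On Carleman estimates for elliptic and parabolic operators. Applications to unique continuation and control of parabolic equations, \emph{ESAIM Control Optim. Calc. Var.} \textbf{18} (2012), 712--747.

\bibitem{MPS} S. Ma, L. Potenciano-Machado and M. Salo, Fixed angle inverse scattering for sound speeds close to constant, \emph{SIAM J. Math. Anal.} \textbf{55} (2023), 3420--3456.

\bibitem{Mel} R. B. Melrose, \emph{The Atiyah--Patodi--Singer Index Theorem}, A K Peters, 1993.

\bibitem{Oks} L. Oksanen, Solving an inverse problem for the wave equation by using a minimization algorithm and time-reversed measurements, \emph{Inverse Probl. Imaging} \textbf{5} (2011), 731--744.

\bibitem{ORS} L. Oksanen, Rakesh and M. Salo, Rigidity in fixed angle inverse scattering for Riemannian metrics, preprint, 2024.

\bibitem{Rak-Sac} Rakesh and P. Sacks, Uniqueness for a hyperbolic inverse problem with angular control on the coefficients, \emph{J. Inverse Ill-Posed Probl.} \textbf{19} (2011), 107--126.

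\bibitem{Rak-Sal} Rakesh and M. Salo, The fixed angle scattering problem and wave equation inverse problems with two measurements, \emph{Inverse Problems} \textbf{36} (2020), 035005.

\bibitem{Rom} V. G. Romanov, \emph{Investigation Methods for Inverse Problems}, VSP, 2002.

\bibitem{Sac-Sym} P. Sacks and W. Symes, Uniqueness and continuous dependence for a multidimensional hyperbolic inverse problem, \emph{Comm. Partial Differential Equations} \textbf{10} (1985), 635--676.

\bibitem{Son-Gop} M. M. Sondhi and B. Gopinath, Determination of vocal-tract shape from impulse response at the lips, \emph{J. Acoust. Soc. Amer.} \textbf{49} (1971), 1867--1873.

\bibitem{Ste} P. Stefanov, Generic uniqueness for two inverse problems in potential scattering, \emph{Comm. Partial Differential Equations} \textbf{17} (1992), 55--68.

\bibitem{Ste-Uhl} P. Stefanov and G. Uhlmann, Recovery of a source term or a speed with one measurement and applications, \emph{Trans. Amer. Math. Soc.} \textbf{365} (2013), 5737--5758.

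\bibitem{Tat} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, \emph{Comm. Partial Differential Equations} \textbf{20} (1995), 855--884.

\end{thebibliography}

\end{document}
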